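\documentclass{article}

\usepackage{enumerate}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Non-negative Ollivier curvature without triangles, angle comparison, bi-Lipschitz embedding into lattices and finiteness theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every connected triangle-free graph of degree at most $D$ with non-negative Ollivier curvature admits a map $\Phi:V\to\Z^N$ with
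\[
d(x,y)\leq \|\Phi(x)-\Phi(y)\|_\infty\leq C\,d(x,y),
\]
where $N$ and $C$ depend only on $D$. Triangles are allowed along edges of non-negative sectional curvature. The embedding comes from an angle comparison theorem: given a base point and sufficiently many vertices, two of the vertices are reached by geodesics which coincide along almost all of the shorter one. The number of vertices needed does not depend on their distances from the base point. The Riemannian analogue fails under non-negative Ricci curvature. We also deduce that geodesics almost extend at all but boundedly many scales, and we bound the number of generators of the fundamental group.
\end{abstract}

\tableofcontents

\section{Introduction}

Ollivier curvature \cite{Oll09,LLY} is a local quantity, and a central question of the subject is how much it says about a graph at large scales \cite{Oll10}. For non-negative curvature, M\"unch \cite{Mun} proved a reverse Poincar\'e inequality by the coupling method and derived Buser's inequality, the Liouville property and eigenvalue estimates. Salez \cite{Sal} excluded bounded degree expanders. Brena, Hutchcroft and M\"unch \cite{BHM} proved polynomial growth for transitive graphs, and it follows from work of Brena and Bru\`e \cite{BB} that these graphs are quasi-isometric to lattices.

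Without symmetry, recent progress has concentrated on volume. Polynomial growth is due to Bai, Cheng and Hua \cite{BCH} and to Ding, Liu and Zhou \cite{DLZ}, and the sharp exponent to Zhao \cite{Zhao}. Bai and Cheng \cite{BC} proved volume doubling for graphs with finitely many triangles. Under non-negative Bakry--\'Emery curvature, volume doubling and the Poincar\'e inequality were obtained in \cite{GHH}. Such estimates leave the shape of the graph largely open. For example, the discrete Heisenberg group satisfies volume doubling and the Poincar\'e inequality, but it has no bi-Lipschitz embedding into a Euclidean space \cite{Pauls}.

The aim of this paper is to show that non-negatively curved graphs are subsets of lattices up to bounded distortion, with no symmetry assumption. Our results cover the following connected graphs of degree at most $D$, finite or infinite, with either the normalized or the combinatorial Laplacian:
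\begin{itemize}
\item triangle-free graphs with non-negative Ollivier curvature,
\item graphs with non-negative Ollivier sectional curvature.
\end{itemize}
The two hypotheses can be mixed edge by edge. We also allow $k$ edges on which nothing is assumed, so all graphs considered in \cite{BC} are included. For these graphs we construct a map
\[
\Phi:V\to\Z^N \qquad\mbox{with}\qquad d(x,y)\leq\|\Phi(x)-\Phi(y)\|_\infty\leq C\,d(x,y),
\]
where $N$ and $C$ depend only on $D$ and $k$ (see Theorem~\ref{thm:embedding}). We do not settle the case of non-negative Ollivier curvature with arbitrary triangles.

The main step is an angle comparison (see Theorem~\ref{thm:angle}). For every $\eps>0$ there is $M=M(\eps,D,k)$ such that, for every base point $o$, any $M$ vertices include two vertices $y\neq z$ which are joined to $o$ by geodesics with a common initial segment of length at least $(1-\eps)d(o,y)$. In particular,
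\begin{equation}\label{eq:angleIntro}
d(y,z)\leq d(o,z)-(1-2\eps)\,d(o,y).
\end{equation}
The $M$ vertices may lie at completely different distances from $o$, and this is what separates \eqref{eq:angleIntro} from doubling. Property \eqref{eq:angleIntro} is a global form of the angular total boundedness of Lebedeva, Ohta and Zolotov \cite{LOZ}. On manifolds with non-negative sectional curvature it follows from Toponogov's theorem. Under non-negative Ricci curvature it is false, because it implies finite generation of the fundamental group, which fails in the examples of Bru\`e, Naber and Semola \cite{BNS}.

Our proof starts from a monotonicity lemma of Bai and Cheng \cite{BC}. The new idea is to apply it to a geodesic interval from both of its ends. This gives a procedure for trimming an interval at its far end. If repeated trimming does not change a bounded neighborhood of the near end, then this neighborhood controls a long initial part of the interval (see Theorem~\ref{thm:trim}). It can therefore serve as the direction of the interval. The passage from angle comparison to an embedding follows Zolotov \cite{Zol}.

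In Section~\ref{s:setup} we fix notation and state the curvature hypothesis. Section~\ref{s:intervals} proves the angle comparison. Section~\ref{s:applications} contains the embedding theorem and three further applications. In Section~\ref{s:discussion} we illustrate the method on the square lattice and explain the difficulty caused by triangles.

\subsection{Setup and notation}\label{s:setup}

Let $D\in\N$. A \emph{$D$-graph} $G=(V,w,m)$ consists of a countable set $V$, a symmetric function $w:V\times V\to\N_0$ which vanishes on the diagonal, and a measure $m:V\to[1,D]$, such that
\[
\sum_y w(x,y)\leq D\qquad\mbox{for all }x\in V.
\]
We write $x\sim y$ if $w(x,y)>0$, and we always assume that $G$ is connected. The combinatorial distance is denoted by $d$ and closed balls by $B_r(x)$. The transition rates and the Laplacian are
\[
q(x,y):=\frac{w(x,y)}{m(x)},\qquad \Delta f(x):=\sum_y q(x,y)(f(y)-f(x)).
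\]
A simple graph of degree at most $D$ is a $D$-graph with $w\in\{0,1\}$. The choice $m=1$ gives the combinatorial Laplacian, and $m=\deg$ gives the normalized one.

Let $x\sim y$. A \emph{transport plan} from $x$ to $y$ is a map $\rho:B_1(x)\times B_1(y)\to[0,\infty)$ with
\[
\sum_b\rho(a,b)=q(x,a)\quad\mbox{for }a\neq x,\qquad
\sum_a\rho(a,b)=q(y,b)\quad\mbox{for }b\neq y.
\]
The \emph{Ollivier curvature} of the edge is
\[
\kappa(x,y):=\sup_\rho\sum_{a,b}\rho(a,b)\big(1-d(a,b)\big).
\]
It equals the infimum of $\Delta f(x)-\Delta f(y)$ over all $1$-Lipschitz $f$ with $f(y)-f(x)=1$, and for the normalized Laplacian it is the Lin--Lu--Yau curvature, see \cite[Section~2]{MW}. The edge has \emph{non-negative sectional curvature} if some transport plan is supported on pairs with $d(a,b)\leq1$, compare \cite{Oll10}.

To treat both of our hypotheses at once, we give a plan no credit for mass which meets at a common neighbor of $x$ and $y$.

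\begin{definition}
For $x\sim y$, let $d^\circ(a,b):=1$ if $a=b\notin\{x,y\}$, and let $d^\circ(a,b):=d(a,b)$ otherwise. We set
\[
\kappa^\circ(x,y):=\sup_\rho\sum_{a,b}\rho(a,b)\big(1-d^\circ(a,b)\big)
\]
and call the edge \emph{admissible} if $\kappa^\circ(x,y)\geq0$. We write $\G(D,k)$ for the class of $D$-graphs with at most $k$ non-admissible edges.
\end{definition}

The quantity $\kappa^\circ$ is symmetric in $x$ and $y$. It is immediate from the definition that an edge $x\sim y$ is admissible in each of the following cases:
\begin{enumerate}[(A)]
\item $\kappa(x,y)\geq0$ and the edge lies in no triangle,
\item the edge has non-negative sectional curvature,
\item $\kappa(x,y)\geq\sum_{c}\min\{q(x,c),q(y,c)\}$.
\end{enumerate}

\section{Geodesic intervals and angle comparison}\label{s:intervals}

In this section $G$ is a $D$-graph. Given a base point $o\in V$, we write $|x|:=d(o,x)$. A neighbor $y$ of $x$ is a \emph{child} of $x$ if $|y|=|x|+1$, and then $x$ is a \emph{parent} of $y$. The \emph{interval} between $o$ and $z$ is
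\[
[o,z]:=\{x: d(o,x)+d(x,z)=d(o,z)\}.
\]
We write $x\preceq z$ if $x\in[o,z]$. This is a partial order on $V$.

An \emph{ideal} is a finite non-empty set $A\subset V$ which contains all parents of its elements. It is \emph{admissible} if all edges from its elements to their parents are admissible. Finite unions and subideals of admissible ideals are admissible. We say that $z$ is \emph{visible} from $o$ if all edges on geodesics from $o$ to $z$ are admissible, that is, if $[o,z]$ is an admissible ideal. Visibility is a symmetric relation. If $G\in\G(D,0)$, then all ideals are admissible and all vertices are visible.

\subsection{Transport plans and the flux of an ideal}

For an ideal $A$ and $x\in A$, we define the \emph{flux}
\[
\sigma_A(x):=\sum_{\substack{y\in A\\ y\text{ child of }x}}w(x,y)-\sum_{y\text{ parent of }x}w(x,y)\ \in\Z.
\]
If $A\subset B$ are ideals and $x\in A$, then
\begin{equation}\label{eq:difference}
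\sigma_B(x)-\sigma_A(x)=\sum_{\substack{y\in B\setminus A\\ y\text{ child of }x}}w(x,y).
\end{equation}
Curvature enters the proof of the angle comparison only through the next lemma. For edges in no triangle and the normalized Laplacian, it is due to Bai and Cheng \cite[Lemma~2.1]{BC}. We use their test function.

\begin{lemma}[Monotonicity of the flux]\label{lem:monotone}
Let $A$ be an admissible ideal and let $x\preceq y$ be in $A$. Then,
\[
\frac{\sigma_A(y)}{m(y)}\leq\frac{\sigma_A(x)}{m(x)}.
\]
\end{lemma}

\begin{proof}
It suffices to treat the case that $y$ is a child of $x$. Let $j:=|x|$. For $v\in\{x,y\}$, define $s_v:B_1(v)\to\{-1,0,1\}$ to be $1$ on the children of $v$ in $A$, to be $-1$ on the parents of $v$, and to be $0$ elsewhere. We claim that
\begin{equation}\label{eq:pointwise}
s_y(b)-s_x(a)\leq d^\circ(a,b)-1\qquad\mbox{for all }a\in B_1(x),\ b\in B_1(y).
\end{equation}
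If $a=b\in\{x,y\}$, both sides equal $-1$. Otherwise $d^\circ(a,b)\geq1$, so only three cases need to be checked.
\begin{itemize}
\item If $s_x(a)=-1$ and $s_y(b)=1$, then $|a|=j-1$ and $|b|=j+2$, so $d(a,b)\geq3$.
\item If $s_x(a)=-1$ and $s_y(b)=0$, then $|a|=j-1$ and $|b|\geq j+1$, so $d(a,b)\geq2$.
\item If $s_x(a)=0$ and $s_y(b)=1$, then $|a|\leq j+1$ and $|b|=j+2$. If we had $a\sim b$, then $a$ would be a parent of $b\in A$, and hence a child of $x$ in $A$. This contradicts $s_x(a)=0$, so $d(a,b)\geq2$.
\end{itemize}
This proves \eqref{eq:pointwise}. Since $s_x(x)=s_y(y)=0$, every transport plan $\rho$ from $x$ to $y$ satisfies
\[
\frac{\sigma_A(x)}{m(x)}-\frac{\sigma_A(y)}{m(y)}
=\sum_{a,b}\rho(a,b)\big(s_x(a)-s_y(b)\big)
\geq\sum_{a,b}\rho(a,b)\big(1-d^\circ(a,b)\big).
\]
The supremum of the right hand side is $\kappa^\circ(x,y)\geq0$.
\end{proof}

We need polynomial growth of admissible ideals. The proof is the counting argument of \cite[Proposition~3.1]{DLZ}, see also \cite{BCH}. We repeat it because we make no curvature assumption outside the ideal.

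\begin{lemma}[Growth of ideals]\label{lem:growth}
Let $A$ be an admissible ideal and $R\in\N_0$. Then,
\[
\#(A\cap B_R(o))\leq(R+1)^{2D^2+1}.
\]
\end{lemma}

\begin{proof}
Let $S:=\{z\in A:|z|=r\}$ for some $r\leq R$, and fix an enumeration of $V$. For non-empty $Z\subset S$, put $A(Z):=\bigcup_{z\in Z}[o,z]$.

We encode $z\in S$ by a word. Start with $(x,Z)=(o,S)$. As long as $|x|<r$, let $y$ be the first child of $x$ in $A(Z)$, and do the following.
\begin{itemize}
\item If $y\preceq z$, record \emph{advance} and replace $(x,Z)$ by $(y,\{z'\in Z:y\preceq z'\})$.
\item Otherwise, record \emph{discard} and replace $Z$ by $\{z'\in Z:y\not\preceq z'\}$.
\end{itemize}
Throughout, we have $x\preceq z\in Z$. The number $\sigma_{A(Z)}(x)/m(x)$ lies in $[-D,D]$. It does not increase at an advance, by Lemma~\ref{lem:monotone} and \eqref{eq:difference}. At a discard, $y$ leaves $A(Z)$, so the number drops by at least $1/D$. Hence the procedure stops at $x=z$ after $r$ advances and at most $2D^2$ discards. The word determines $z$, and therefore
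\[
\#S\leq\binom{r+2D^2}{2D^2}\leq(R+1)^{2D^2}.
\]
Summing over $r$ proves the lemma.
\end{proof}

\subsection{The two ends of an interval}

From now on, we fix $L=L(D)\in\N$ with
\[
(1+1/D)^L>(L+1)^{2D^2+1},
\]
and we set $K:=(D+1)^L$. Every ball of radius $L$ has at most $K$ vertices. Positive flux forces exponential growth, so it cannot last long. Arguments of this kind appear in \cite[Section~2]{BC} and \cite[Lemma~3.1]{Zhao}.

\begin{lemma}[The near end]\label{lem:near}
Every admissible ideal $A$ contains a vertex $g$ with $|g|<L$ and $\sigma_A(g)\leq0$.
\end{lemma}

\begin{proof}
Suppose not. As the flux is an integer, we have $\sigma_A\geq1$ on $A\cap B_{L-1}(o)$. Let $a_r:=\#(A\cap B_r(o))$ and let $r<L$. In the sum of $\sigma_A$ over $A\cap B_r(o)$, all edges cancel except those of $A$ between the levels $r$ and $r+1$. Thus,
\[
a_r\leq\sum_{x\in A\cap B_r(o)}\sigma_A(x)\leq D(a_{r+1}-a_r).
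\]
Since $a_0=1$, we get $a_L\geq(1+1/D)^L$. This contradicts Lemma~\ref{lem:growth}.
\end{proof}

An interval is an ideal with respect to either of its endpoints, and exchanging the endpoints changes the sign of the flux. This gives the opposite inequality at the other end.

\begin{lemma}[The far end]\label{lem:far}
Let $z$ be visible from $o$. Then there is a vertex $Tz\preceq z$ with $d(Tz,z)<L$ such that
\[
\sigma_{[o,z]}(x)\geq0\qquad\mbox{for all }x\preceq Tz.
\]
\end{lemma}

\begin{proof}
Let $I:=[o,z]$ and $x\in I$. The children of $x$ in $I$ are exactly the neighbors of $x$ which are closer to $z$. The parents of $x$ are exactly the neighbors of $x$ in $I$ which are farther from $z$. Hence the flux of $I$ with respect to the base point $z$ is $-\sigma_I$. By Lemma~\ref{lem:near} with base point $z$, there is $Tz\in I$ with $d(Tz,z)<L$ and $\sigma_I(Tz)\geq0$. The claim follows from Lemma~\ref{lem:monotone}.
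\end{proof}

\subsection{Trimming intervals}

For every $z$ visible from $o$, we fix one vertex $Tz$ as in Lemma~\ref{lem:far}. It is again visible, so $T$ can be iterated, and we obtain decreasing intervals
\[
[o,z]\supset[o,Tz]\supset[o,T^2z]\supset\ldots.
\]
Each step removes all vertices of negative flux, wherever they are, and moves the endpoint by less than $L$. We define the \emph{type} of $z$ by
\[
\tau(z):=[o,z]\cap B_L(o).
\]
There are at most $2^K$ types. The next theorem is the key step of the paper.

\begin{theorem}[Stable types determine directions]\label{thm:trim}
Let $y$ be visible from $o$. Then there is a geodesic $o=x_0\sim\ldots\sim x_\ell=y$ with the following property. If $z$ is visible from $o$, $n\in\N_0$ and
\[
\tau(T^nz)=\tau(z)=\tau(y),
\]
then $x_j\preceq z$ for all $j\leq\min\{\ell,n+L\}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:near}, there is $g\preceq y$ with $|g|<L$ and $\sigma_{[o,y]}(g)\leq0$. We take any geodesic from $o$ to $y$ through $g$.

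Let $z$ and $n$ be as in the statement and put $A_i:=[o,T^iz]$. These ideals decrease, so
\begin{equation}\label{eq:sameType}
A_i\cap B_L(o)=\tau(y)\qquad\mbox{for }0\leq i\leq n.
\end{equation}
We prove by induction on $j\leq\ell$ that
\begin{equation}\label{eq:induction}
x_j\in A_i\qquad\mbox{whenever }0\leq i\leq n\mbox{ and }i+j\leq n+L.
\end{equation}
For $j\leq L$, this follows from \eqref{eq:sameType}.

Now assume \eqref{eq:induction} for some $j$ with $L\leq j<\ell$, and let $i+j+1\leq n+L$. Then $i+1\leq n$, so the induction hypothesis gives $x_j\in A_{i+1}$. Lemma~\ref{lem:far}, applied to $T^iz$, yields
\[
\sigma_{A_i}(x_j)\geq0.
\]
Consider the admissible ideal $B:=A_i\cup[o,y]$. By \eqref{eq:sameType}, it agrees with $[o,y]$ on $B_L(o)$, and this ball contains all children of $g$. Hence $\sigma_B(g)=\sigma_{[o,y]}(g)\leq0$. Since $g\preceq x_j$, Lemma~\ref{lem:monotone} gives
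\[
\sigma_B(x_j)\leq0\leq\sigma_{A_i}(x_j).
\]
By \eqref{eq:difference}, the vertex $x_j$ has no child in $B\setminus A_i$. As $x_{j+1}$ is a child of $x_j$ in $B$, it belongs to $A_i$. This proves \eqref{eq:induction}, and the theorem is the case $i=0$.
\end{proof}

The type can shrink only boundedly often. Therefore, every vertex is close to one whose type survives many trimming steps.

\begin{corollary}[Finitely many directions]\label{cor:colors}
Let $0<\eps\leq1/2$ and $\delta:=\eps/(KL)$. The vertices visible from $o$ can be colored with at most $2^K$ colors so that the following holds. For every visible $y$, there is a geodesic $\gamma_y$ from $o$ to $y$ such that, for every $z$ of the same color as $y$, the interval $[o,z]$ contains an initial segment of $\gamma_y$ of length at least
\[
\min\{(1-\eps)|y|,\ \delta|z|\}.
\]
\end{corollary}

\begin{proof}
Let $z$ be visible and $n_z:=\lfloor\delta|z|\rfloor$. The $K+1$ sets $\tau(T^{in_z}z)$ with $0\leq i\leq K$ are decreasing, non-empty, and have at most $K$ elements. So two consecutive ones agree, and there is $z':=T^{in_z}z$ with $i<K$ such that
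\[
\tau(T^{n_z}z')=\tau(z'),\qquad z'\preceq z,\qquad d(z',z)\leq KLn_z\leq\eps|z|.
\]
We color $z$ by $\tau(z')$. Let $\gamma_y$ be the geodesic from $o$ to $y'$ given by Theorem~\ref{thm:trim}, continued to $y$. If $\tau(z')=\tau(y')$, then its initial segment of length $\min\{|y'|,n_z+L\}$ lies in $[o,z']\subset[o,z]$. Since $|y'|\geq(1-\eps)|y|$ and $n_z+L\geq\delta|z|$, the corollary follows.
\end{proof}

\subsection{Angle comparison}

We call an ordered pair $(y,z)$ of distinct vertices \emph{$\eps$-aligned at $o$} if there is
\[
p\in[o,y]\cap[o,z]\qquad\mbox{with}\qquad d(p,y)\leq\eps\,d(o,y).
\]
The triangle inequality through $p$ then gives
\begin{equation}\label{eq:angle}
d(y,z)\leq d(o,z)-(1-2\eps)\,d(o,y).
\end{equation}

\begin{theorem}[Angle comparison]\label{thm:angle}
Let $G\in\G(D,k)$ and $0<\eps\leq1/2$. There is $M(\eps)\in\N$, depending only on $\eps$, $D$ and $k$, such that for every $o\in V$, every set of $M(\eps)$ vertices contains a pair which is $\eps$-aligned at $o$.
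\end{theorem}

\begin{proof}
Let $\delta:=\eps/(KL)$ and $s:=\lceil\eps^{-1}\delta^{-2}\rceil$.

Step 1: We show that a finite set $Z$ of more than $2^{Ks}$ vertices, all visible from $o$, contains a pair which is $\eps$-aligned at $o$.

Suppose not. Then $o\notin Z$. Let $Z_0$ be a largest color class of $Z$ in Corollary~\ref{cor:colors}, let $y\in Z_0$ be closest to $o$, and put $r:=|y|$. If some $z\in Z_0$ satisfied $\delta|z|\geq r$, then $z\neq y$, and $(y,z)$ would be $\eps$-aligned by the corollary. Hence,
\begin{equation}\label{eq:oneScale}
r\leq|z|<r/\delta\qquad\mbox{for all }z\in Z_0.
\end{equation}

Starting from $p_0:=o$, we construct non-empty sets $Z_0\supset\ldots\supset Z_s$ and vertices $p_0,\ldots,p_s$ with
\[
\#Z_i>2^{K(s-1-i)},\qquad p_i\preceq z\mbox{ for all }z\in Z_i,\qquad |p_i|\geq i\delta\eps r.
\]
Suppose $Z_i$ and $p_i$ are given and $i<s$. The set $Z_i$ has at least two elements and contains no aligned pair, so
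\[
d(p_i,z)>\eps|z|\geq\eps r\qquad\mbox{for all }z\in Z_i.
\]
All vertices of $Z_i$ are visible from $p_i$. We apply Corollary~\ref{cor:colors} with base point $p_i$ and let $Z_{i+1}$ be a largest color class of $Z_i$. Since $\delta\leq1-\eps$, the intervals $[p_i,z]$ with $z\in Z_{i+1}$ share a geodesic segment of length $\lceil\delta\eps r\rceil$ which starts at $p_i$. Its other endpoint $p_{i+1}$ has the required properties.

Finally, every $z\in Z_s$ satisfies $|z|\geq|p_s|\geq r/\delta$. This contradicts \eqref{eq:oneScale}.

Step 2: We remove the visibility assumption. For $z\in V$, let $p(z)$ be an endpoint of a non-admissible edge which lies in $[o,z]$ and is as far from $o$ as possible. If there is no such vertex, let $p(z):=o$. Every edge on a geodesic from $p(z)$ to $z$ has an endpoint in $[o,z]$ which is farther from $o$ than $p(z)$. Thus, $z$ is visible from $p(z)$.

The map $p$ takes at most $2k+1$ values. So among
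\[
M(\eps):=(2k+1)2^{Ks}+1
\]
vertices, more than $2^{Ks}$ have the same value $p$. By Step 1, two of them form a pair $(y,z)$ which is $\eps$-aligned at $p$. Since $p\in[o,y]\cap[o,z]$, this pair is also $\eps$-aligned at $o$.
\end{proof}

\section{Applications}\label{s:applications}

In this section, $G\in\G(D,k)$ and $M(\eps)$ is the constant from Theorem~\ref{thm:angle}. All constants may depend on $D$ and $k$, but not otherwise on $G$.

\subsection{Bi-Lipschitz embedding into lattices}

Zolotov \cite{Zol} proved that metric spaces without large subsets of small rough angles embed bi-Lipschitz into Euclidean spaces. His proof combines distance coordinates with a gluing construction related to that of Seo \cite{Seo}. We follow his strategy and give a complete proof which starts directly from \eqref{eq:angle}.

\begin{lemma}[Packing]\label{lem:packing}
For every $t\geq1$ there is $P(t)\in\N$ such that, for all $r>0$, a set in a ball of radius $tr$ with pairwise distances greater than $r$ has at most $P(t)$ elements.
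\end{lemma}

\begin{proof}
Among $8M(1/8)$ vertices of $B_{2r}(o)$, there are $M(1/8)$ whose distances from $o$ differ by at most $r/4$. By \eqref{eq:angle}, two of them have distance at most $r/4+r/2<r$. Hence every ball of radius $2r$ is covered by $8M(1/8)$ balls of radius $r$. By iteration, a ball of radius $tr$ is covered by boundedly many balls of radius $r/2$. Each of them contains at most one element of the set.
\end{proof}

Let $X\subset V$ and $x\in X$. An \emph{$(n,\alpha)$-frame} in $X$ at $x$ is a set $F\subset X\setminus\{x\}$ with $n$ elements such that
\[
d(y,z)>d(x,z)-\alpha\,d(x,y)\qquad\mbox{for all }y\neq z\mbox{ in }F.
\]
Its \emph{radius} is $d(x,F)$. We fix
\[
M:=M(1/8),\qquad \eta:=\frac1{4M},\qquad \alpha_n:=\frac12+n\eta.
\]
Then $\alpha_M=3/4$, so $V$ contains no $(M,\alpha_M)$-frame by Theorem~\ref{thm:angle} and \eqref{eq:angle}. A frame which cannot be enlarged provides local coordinates.

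\begin{lemma}[Distance coordinates]\label{lem:chart}
Let $1\leq n<M$ and suppose that $X$ contains no $(n+1,\alpha_{n+1})$-frame. Let $F$ be an $(n,\alpha_n)$-frame in $X$ at $v$, with radius $R$. Then for all $x,x'\in X\cap B_{\eta R/4}(v)$,
\[
\max_{z\in F}|d(x,z)-d(x',z)|\geq\frac12\,d(x,x').
\]
\end{lemma}

\begin{proof}
Let $x\neq x'$ and $s:=\eta R/4\leq R/16$. Both $x$ and $x'$ have distance at least $R/2$ from $F$. For $y\neq z$ in $F$, we have
\[
d(y,z)>d(v,z)-\alpha_nd(v,y)\geq d(x,z)-\alpha_nd(x,y)-2s\geq d(x,z)-\alpha_{n+1}d(x,y).
\]
Moreover, $d(y,x')\geq R/2>d(x,x')$ for $y\in F$. Since $F\cup\{x'\}$ is not an $(n+1,\alpha_{n+1})$-frame at $x$, one of the remaining inequalities must fail. That is, some $z\in F$ satisfies
\[
d(x',z)\leq d(x,z)-\alpha_{n+1}d(x,x').
\]
As $\alpha_{n+1}\geq1/2$, the lemma follows.
\end{proof}

\begin{proposition}[Gluing the coordinates]\label{pro:glue}
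For $1\leq n\leq M$, there are $N_n\in\N$ and $c_n\in(0,1]$ with the following property. Every finite non-empty $X\subset V$ which contains no $(n,\alpha_n)$-frame admits a map $f:X\to\R^{N_n}$ with
\[
c_n\,d(x,x')\leq\|f(x)-f(x')\|_\infty\leq d(x,x')\qquad\mbox{for all }x,x'\in X.
\]
\end{proposition}

\begin{proof}
For $n=1$, the set $X$ is a single vertex. Assume the claim for some $n<M$, write $c:=c_n$, and let $X$ contain no $(n+1,\alpha_{n+1})$-frame.

Step 1: We choose a subset to which the induction hypothesis applies. Let $R(x)$ be the largest radius of an $(n,\alpha_n)$-frame in $X$ at $x$, and let $R(x):=0$ if there is none. We go through $X$ in order of non-decreasing $R$, and we put $x$ into $Y$ if its distance from all previously chosen vertices exceeds $R(x)$. Then $Y\neq\emptyset$ and
\[
h(x):=d(x,Y)\leq R(x)\qquad\mbox{for all }x\in X.
\]
Distinct $y,y'\in Y$ satisfy $d(y,y')>\max\{R(y),R(y')\}$. So an $(n,\alpha_n)$-frame in $Y$ at $y$ would have radius greater than $R(y)$, which is impossible. Let $f_0:Y\to\R^{N_n}$ be given by the induction hypothesis. We extend each of its coordinates to a $1$-Lipschitz function on $X$.

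Step 2: We cover $X\setminus Y$ by colored balls. Put $\theta:=\eta/8\leq1/32$ and $r_v:=\theta h(v)$. We go through $X\setminus Y$ in order of non-increasing $h$, and we put $x$ into $W$ if $d(x,v)>r_v$ for all previously chosen $v$. Then distinct $u,v\in W$ satisfy $d(u,v)>\max\{r_u,r_v\}$, and for every $x\in X\setminus Y$ there is $v\in W$ with
\begin{equation}\label{eq:cover}
d(x,v)\leq r_v\qquad\mbox{and}\qquad h(v)\geq h(x).
\end{equation}

Let $\Lambda:=36/c$. We say that distinct $u,v\in W$ \emph{conflict} if
\[
d(u,v)\leq\Lambda\min\{h(u),h(v)\}.
\]
The vertices $u$ which conflict with a given $v$ lie in $B_{\Lambda h(v)}(v)$ and satisfy $h(u)\geq h(v)/(1+\Lambda)$. By Lemma~\ref{lem:packing}, there are at most $P:=P(\Lambda(1+\Lambda)/\theta)$ of them. We color $W$ with $P+1$ colors so that conflicting vertices have different colors.

The balls $B_{6r_v}(v)$ of one color are pairwise disjoint. Indeed, suppose that the balls around $u\neq v$ meet and that $h(u)\geq h(v)$. Then $d(u,v)\leq12\theta h(u)\leq h(u)/2$. It follows that $h(v)\geq h(u)/2\geq d(u,v)$, so $u$ and $v$ conflict.

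Step 3: We define the map. For $v\in W$, choose an $(n,\alpha_n)$-frame $\{z_1^v,\ldots,z_n^v\}$ in $X$ at $v$ with radius $R(v)\geq h(v)$. Let
\begin{align*}
g_{v,0}(x)&:=\big(2r_v-d(x,v)\big)_+,\\
g_{v,i}(x)&:=\Big(\min\big\{d(x,z_i^v)-d(v,z_i^v)+2r_v,\ 6r_v-d(x,v)\big\}\Big)_+\qquad\mbox{for }1\leq i\leq n.
\end{align*}
These functions are $1$-Lipschitz and vanish outside $B_{6r_v}(v)$. For a color $a$ and $0\leq i\leq n$, let $G_{a,i}$ be the maximum of $g_{v,i}$ over all $v$ of color $a$, or zero if the color is unused. Let $f$ be the map whose coordinates are those of $f_0$ together with all $G_{a,i}$. It is $1$-Lipschitz and has $N_{n+1}:=N_n+(P+1)(n+1)$ coordinates.

Step 4: We prove the lower bound. Let $t:=d(x,x')>0$ and assume $h(x)\geq h(x')$. If $h(x)\leq ct/8$, then comparing $x$ and $x'$ with nearest vertices of $Y$ gives
\[
\|f_0(x)-f_0(x')\|_\infty\geq c\,(t-2h(x))-2h(x)\geq ct/2.
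\]
Now let $h(x)>ct/8$. Choose $v$ as in \eqref{eq:cover} and let $a$ be its color.

First suppose that $d(x',v)\leq2r_v$. On $B_{2r_v}(v)$ and for $i\geq1$, the function $G_{a,i}$ differs from $d(\cdot,z_i^v)$ by a constant. Since $2r_v\leq\eta R(v)/4$, Lemma~\ref{lem:chart} gives $\|f(x)-f(x')\|_\infty\geq t/2$.

Finally suppose that $d(x',v)>2r_v$. We have $G_{a,0}(x)\geq r_v$, and we claim that $G_{a,0}(x')\leq r_v/2$. Otherwise, some $u\neq v$ of color $a$ satisfies $2r_u-d(x',u)>r_v/2$. This gives $h(u)>h(v)/4$. It also gives $d(x',u)\leq h(u)/2$, and hence $h(u)\leq2h(x')\leq2h(v)$. Using $t<8h(v)/c$, we obtain
\[
d(u,v)\leq2r_u+t+r_v\leq\Big(5\theta+\frac8c\Big)h(v)\leq\frac9c\,h(v)\leq\Lambda\min\{h(u),h(v)\}.
\]
So $u$ and $v$ conflict, which is a contradiction. Therefore,
\[
\|f(x)-f(x')\|_\infty\geq r_v/2\geq\theta ct/16.
\]
This completes the induction with $c_{n+1}:=\theta c/16$.
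\end{proof}

\begin{theorem}[Embedding theorem]\label{thm:embedding}
For all $D$ and $k$, there are $N\in\N$ and $C<\infty$ such that every $G\in\G(D,k)$ admits a map $\Phi:V\to\Z^N$ with
\[
d(x,y)\leq\|\Phi(x)-\Phi(y)\|_\infty\leq C\,d(x,y)\qquad\mbox{for all }x,y\in V.
\]
In particular, this holds with constants depending only on $D$ for triangle-free $D$-graphs with non-negative Ollivier curvature, and for $D$-graphs with non-negative sectional curvature.
\end{theorem}

\begin{proof}
Fix $o\in V$ and put $N:=N_M$ and $c:=c_M$. We apply Proposition~\ref{pro:glue} with $n=M$ to the balls $B_r(o)$ and translate the maps so that they vanish at $o$. As $r\to\infty$, a subsequence converges pointwise to a map $f:V\to\R^N$ with
\[
c\,d(x,y)\leq\|f(x)-f(y)\|_\infty\leq d(x,y).
\]
Let $\Phi:=\lfloor2f/c\rfloor$, taken coordinatewise. For $x\neq y$,
\[
d(x,y)\leq2d(x,y)-1\leq\|\Phi(x)-\Phi(y)\|_\infty\leq\frac2c\,d(x,y)+1\leq\frac3c\,d(x,y).
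\]
The last assertion follows from (A) and (B) in Section~\ref{s:setup}.
\end{proof}

\subsection{Extension of geodesics}

In a metric cone, every point lies on a ray from the tip. The next theorem says that our graphs have this property approximately, around every vertex and at all but boundedly many scales.

\begin{theorem}[Boundedly many exceptional scales]
Let $o\in V$, $0<\eps\leq1/2$ and $u\in\N$. Call $j\in\N_0$ exceptional if there is a vertex $y$ with $2^j\leq|y|<2^{j+1}$ such that no geodesic from $o$ of length at least $2^u|y|$ meets $B_{\eps|y|}(y)$. Then fewer than $(u+1)M(\eps)$ numbers $j$ are exceptional.
\end{theorem}

\begin{proof}
Otherwise, $M(\eps)$ exceptional numbers are congruent modulo $u+1$. Choose one vertex as in the statement for each of them. For any two of these vertices, the distances from $o$ differ by a factor greater than $2^u$. By Theorem~\ref{thm:angle}, two of them form an $\eps$-aligned pair $(y,z)$ with a common vertex $p$. Since $|z|\geq|p|\geq|y|/2$, we must have $|z|>2^u|y|$. A geodesic from $o$ to $z$ through $p$ then contradicts the choice of $y$.
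\end{proof}

\subsection{Fundamental group}

Let $\pi_1(G)$ be the fundamental group of the complex obtained from the underlying simple graph by filling all cycles of length at most five. The next proof is Gromov's short basis argument \cite{Gro78}, with Theorem~\ref{thm:angle} in place of Toponogov's theorem.

\begin{theorem}[Number of generators]
Let $G\in\G(D,0)$, finite or infinite. Then every subgroup of $\pi_1(G)$ is generated by fewer than $M(1/4)$ elements.
\end{theorem}

\begin{proof}
Let $\widetilde G$ be the $1$-skeleton of the universal cover, with $w$ and $m$ lifted from $G$. Consider an edge $x\sim y$ of $G$ and vertices $a\in B_1(x)$, $b\in B_1(y)$. The path from $a$ to $b$ through this edge has length at most three. Together with any path of length at most two from $b$ to $a$, it forms a closed walk of length at most five, which lifts to a closed walk. So the distances which define $\kappa^\circ$ are the same in $\widetilde G$ as in $G$, and $\widetilde G\in\G(D,0)$.

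A subgroup $\Gamma$ of $\pi_1(G)$ acts freely and isometrically on $\widetilde G$. Fix a vertex $o$ of $\widetilde G$. As long as possible, choose $\gamma_j\in\Gamma\setminus\langle\gamma_1,\ldots,\gamma_{j-1}\rangle$ with $|\gamma_jo|$ minimal. For $i<j$, the element $\gamma_i^{-1}\gamma_j$ is a competitor in the choice of $\gamma_j$. Hence,
\[
d(\gamma_io,\gamma_jo)\geq|\gamma_jo|\geq|\gamma_io|>0.
\]
By \eqref{eq:angle}, no two of the vertices $\gamma_jo$ are $1/4$-aligned at $o$. So the process stops after fewer than $M(1/4)$ steps.
\end{proof}

\subsection{Quasi-isometrically embedded groups}

By \cite{BB,BHM}, a group with a non-negatively curved Cayley graph is virtually abelian. Within our class, the group need not act on the graph, and it need not be quasi-isometric to all of it.

\begin{corollary}
Every finitely generated group which embeds quasi-isometrically into a graph $G\in\G(D,k)$ is virtually abelian.
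\end{corollary}

\begin{proof}
By Theorem~\ref{thm:embedding}, the group embeds quasi-isometrically into $\R^N$, so it has polynomial growth. By Gromov's theorem \cite{Gro81}, it is virtually nilpotent. A torsion-free nilpotent subgroup of finite index is a cocompact lattice in its Malcev completion. A simply connected nilpotent Lie group which embeds quasi-isometrically into a Euclidean space is abelian \cite{Pauls}. So the subgroup is abelian.
\end{proof}

\section{Discussion}\label{s:discussion}

\subsection{The method on the square lattice}

In $\Z^2$ with $o=0$, the interval to $z=(a,b)$ with $a,b\geq0$ is a rectangle. Away from the corners, the flux is positive on the two sides through $o$, zero in the interior, and negative on the two far sides. Each application of $T$ removes at least one layer from each far side.

The type of $z$ alone is a poor notion of direction. If $L\ll b\ll a$, then $z$ has the same type as $(a,a)$, although it points almost along an axis. Trimming detects the difference. After at most $b$ steps the thin rectangle has become a segment, and its type has changed. In a general graph, Theorem~\ref{thm:trim} replaces the side lengths by a test geodesic. If this geodesic leaves the interval, then the flux is negative where it leaves. Each trimming step therefore moves the exit closer to $o$, until the type changes.

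\subsection{The role of triangles}

The coupling argument of \cite{Mun} rests on optimal transport plans which move mass at least $2q_{\min}$ over a shorter distance, where $q_{\min}$ is the infimum of the positive rates. For an edge, this is the mass which meets at one of the two endpoints, and $\kappa^\circ$ keeps this contribution. It omits only the mass which meets at a third vertex.

Lemma~\ref{lem:monotone} is false if admissibility is replaced by $\kappa\geq0$. Take $m=1$ and a ray $x_0\sim x_1\sim\ldots$ with edge weights two. Take a ladder with rails $(y_i)_{i\geq1}$ and $(z_i)_{i\geq1}$, rungs $y_i\sim z_i$ and edge weights one. Join $x_0$ to $y_1$ and $z_1$ by edges of weight one. A direct computation gives $\kappa>0$ on the rungs and $\kappa=0$ on all other edges. For $n\geq2$, $o=x_n$ and $A=[o,y_n]$, however, we have $\sigma_A(x_0)=-1$ and $\sigma_A(y_1)=0$.

This graph has only two non-admissible edges, so our theorems still apply to it. We do not know whether \eqref{eq:angleIntro} and Theorem~\ref{thm:embedding} hold for all $D$-graphs with non-negative Ollivier curvature, with no bound on the number of such edges.

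\end{document}
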